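\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\pac}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Minimal dimension functions for packing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a dimension function $h$ minimal for $E\subset\rr^d$ if $E$ is null for the packing measure $\pac^h$, but for no smaller dimension function. Garcia and Shmerkin found a class of doubling functions that are minimal for some Borel set, and asked whether a closed set can have minimal functions and, if so, which ones. We prove that $h$ is minimal for some Borel set if and only if $h(t)/t^d\not\to0$. We also answer their question: $h$ is minimal for some closed set if and only if the $\pac^h$-null sets are not invariant under dilations. This is equivalent to an explicit divergence condition on $h$, and such functions exist for every $d$.
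\end{abstract}

\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let us fix the terminology. We write $\DD$ for the class of \emph{dimension functions}, that is, continuous nondecreasing maps $h:(0,\infty)\to(0,\infty)$ with limit $0$ at the origin. Such a function is \emph{doubling} if $h(2t)/h(t)$ is bounded. We say that $g$ is \emph{smaller} than $h$, and write $g\prec h$, if $h(t)/g(t)\to0$ as $t\to0$.

A \emph{$\delta$-packing} of $A\subset\rr^d$ is a family of disjoint open balls $B_{r_i}(x_i)$ with $x_i\in A$ and $r_i<\delta$. Let $P^h_\delta(A)$ be the supremum of $\sum_i h(r_i)$ over all such families. The \emph{packing premeasure} and the \emph{packing measure} are
\[
P_0^h(A)=\lim_{\delta\downarrow0}P_\delta^h(A),\qquad
\pac^h(A)=\inf\Bigl\{\sum_{j}P_0^h(A_j):A\subset\bigcup_{j=1}^\infty A_j\Bigr\}.
\]
The premeasure is monotone, finitely subadditive, infinite on unbounded sets, and unchanged by taking closures. The outer measure $\pac^h$ is a measure on the Borel sets; see \cite{TT,Ed}. If balls are weighted by diameter, as in \cite{GS}, the measure of $A$ becomes our $\pac^h(2A)$, so none of the statements below depends on the convention.

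We say that $h$ is \emph{minimal for $E$} if it is a minimal element of the poset $\{g\in\DD:\pac^g(E)=0\}$. Besicovitch \cite{Bes} proved that the analogous poset for Hausdorff measures never has minimal elements. Garcia and Shmerkin showed that the same is true for packing premeasures \cite[Theorem 4(a)]{GS}, but not for packing measures.

\begin{thm}[{\cite[Theorem 2]{GS}}]\label{thm:GS}
Suppose that $h\in\DD$ is doubling and $t^d/h(t)$ is bounded. Then some $G_\delta$ set $E\subset\rr^d$ is $\pac^h$-null and has non-$\sigma$-finite $\pac^g$ measure for all $g\prec h$.
\end{thm}

In \cite{GS} the conclusion is stated, more generally, for all $g$ with $\liminf_{t\to0}h(t)/g(t)=0$; we return to this point below. That paper ends by asking whether there is a \emph{closed} set with a minimal dimension function and, if so, which functions occur.

This question is tied to the comparison of $\pac^h(K)$ with $P_0^h(K)$ for compact sets $K$ of finite premeasure. Feng, Hua and Wen \cite{FHW} proved that the two agree when $h(t)=t^s$. Cs\"ornyei \cite{Cs} showed that they can differ for a doubling $h$, and Wen and Wen \cite{WW} proved that for doubling $h$ they are always comparable. It follows from \cite{WW} and \cite[Theorem 4(a)]{GS} that no doubling function is minimal for a closed set. To our knowledge, the question has remained open for the other functions.

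In this note we find the exact range of $h$ in Theorem \ref{thm:GS}, and we answer both parts of the question.

\subsection{Results}
Given $h\in\DD$, define for $0<r\le1$
\[
L(r)=\max_{r\le t\le1}\frac{h(t)}{t^d},\qquad H(r)=r^dL(r).
\]
Thus $H$ is the least majorant of $h$ on $(0,1]$ for which $H(t)/t^d$ is nonincreasing. Our first theorem makes no assumption on $h$.

\begin{thm}\label{thm:borel}
For every $h\in\DD$ there is a $G_\delta$ set $E\subset\rr^d$ such that $\pac^h(E)=0$ and $\pac^g|_E$ is non-$\sigma$-finite for all $g\in\DD$ with
\begin{equation}\label{eq:Hg}
\liminf_{t\to0}\frac{H(t)}{g(t)}=0.
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item If $\limsup_{t\to0}h(t)/t^d>0$, then every $g\prec h$ satisfies \eqref{eq:Hg}, so $h$ is minimal for $E$. Otherwise $h$ is minimal for no subset of $\rr^d$.
\item If $\liminf_{t\to0}h(t)/H(t)>0$, then every $g$ with $\liminf_{t\to0}h(t)/g(t)=0$ satisfies \eqref{eq:Hg}. Otherwise there is $g\in\DD$ with $\liminf_{t\to0}h(t)/g(t)=0$ and $\pac^g=\pac^h$.
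\end{enumerate}
\end{thm}

Part (b) shows that the more general statement in \cite{GS} holds precisely when $h$ is comparable to $H$ near $0$. This does not follow from the hypotheses of Theorem \ref{thm:GS} (see Section \ref{sec:remarks}), so that statement needs a correction.

For closed sets we need a way to measure sets of scales. For $g\in\DD$ and $S\subset(0,1]$ let
\[
\Sigma(g,S)=\sum_{k\in\zz}\ \sup_{t\in S\cap I_k}\frac{g(t)}{H(t)},
\qquad I_k=\{t\in(0,1]:2^k\le L(t)<2^{k+1}\},
\]
where $\sup\emptyset=0$. The following is our main result.

\begin{thm}\label{thm:closed}
For $h\in\DD$ the following are equivalent.
\begin{enumerate}[(a)]
\item $h$ is minimal for some closed subset of $\rr^d$.
\item There is a compact $K\subset\rr^d$ such that $\pac^h(K)=0$ and $\pac^g|_K$ is non-$\sigma$-finite for all $g\prec h$.
\item There is a compact $K\subset\rr^d$ with $\pac^h(K)=0<P_0^h(K)<\infty$.
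\item There is $A\subset\rr^d$ with $\pac^h(A)=0<\pac^h(2A)$.
\item $\Sigma\bigl(h,\{t:h(t)>Mh(t/2)\}\bigr)=\infty$ for every $M>0$.
\end{enumerate}
If these conditions fail, there is a constant $C$ such that
\begin{equation}\label{eq:regular}
\pac^h(2A)\le C\pac^h(A)\quad\text{and}\quad P_0^h(K)\le C\pac^h(K)
\end{equation}
for all sets $A$ and all compact sets $K$ of finite premeasure.
\end{thm}

Condition (e) can be satisfied in every dimension. Put $t_n=1/n!$, let $h=\sqrt{t_n}$ on $[t_n,t_{n-1}/2]$ for $n\ge2$, and let $h$ be linear on the gaps and constant on $[1/2,\infty)$. Then $h(t)\le\sqrt{2t}$, so $H(t)\le\sqrt{2t}$. Hence $h(t_n)/H(t_n)\ge1/\sqrt2$, while $h(t_n)/h(t_n/2)=\sqrt{n+1}$ and $L(t_n)\to\infty$. Each series in (e) therefore has infinitely many terms that are at least $1/\sqrt2$, and the question of Garcia and Shmerkin has a positive answer. Theorem \ref{thm:closed} also gives the exact range of validity in $\rr^d$ of the comparison theorem of Wen and Wen.

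Finally, for a class of functions $h$ containing those in Theorem \ref{thm:GS}, the same method determines all the $g$ for which a $\pac^h$-null set can be large.

\begin{thm}\label{thm:compare}
Let $g,h\in\DD$, where $h$ is doubling and $\limsup_{t\to0}h(t)/t^d>0$. If
\begin{equation}\label{eq:compare}
\Sigma\bigl(g,\{t:g(t)>Mh(t)\}\bigr)=\infty\quad\text{for every }M>0,
\end{equation}
then some $\pac^h$-null $G_\delta$ subset of $\rr^d$ has non-$\sigma$-finite $\pac^g$ measure. Otherwise $\pac^g\le C\pac^h$ for some constant $C$.
\end{thm}

The theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} contains some examples and a question that we leave open.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas}
We write $|A|$ for Lebesgue measure and $A(r)$ for the open $r$-neighborhood of $A$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$. Since $H(r)=\max_{0<t\le1}h(t)\min(1,r/t)^d$, the function $H$ is nondecreasing and tends to $0$ at the origin. Hence, for $0<r\le s\le1$,
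\begin{equation}\label{eq:LH}
H(r)\le H(s)\le(s/r)^dH(r),\qquad L(s)\le L(r)\le(s/r)^dL(s).
\end{equation}

The first two lemmas are standard. One is the easy half of the density theorem (see \cite{TT,Ed}), which does not need doubling. The other is the category argument used in \cite{GS}.

\begin{lem}\label{lem:density}
Let $\mu$ be a finite Borel measure, $A$ a Borel set and $c>0$. If $\liminf_{r\to0}\mu(B_r(x))/h(r)>c$ for all $x\in A$, then $\pac^h(A)\le\mu(A)/c$.
\end{lem}
\begin{proof}
Let $U\supset A$ be open. Let $F_j$ be the set of $x$ such that $B_{1/j}(x)\subset U$ and $\mu(B_r(x))\ge ch(r)$ for all $r<1/j$. These sets are closed, because $h$ is continuous. They increase, their union contains $A$, and $P_0^h(F_j)\le\mu(U)/c$. Thus $\pac^h(A)\le\mu(U)/c$, and we take the infimum over $U$.
\end{proof}

\begin{lem}\label{lem:baire}
Let $K\ne\emptyset$ be compact, and suppose that $P_0^g(K\cap U)=\infty$ for every open $U$ meeting $K$. Then every dense $G_\delta$ subset of $K$ has non-$\sigma$-finite $\pac^g$ measure.
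\end{lem}
\begin{proof}
A subset of $K$ of $\sigma$-finite measure is covered by countably many closed subsets of $K$ of finite premeasure. These are nowhere dense in $K$, so Baire's theorem applies.
\end{proof}

The next lemma explains the role of $L$.

\begin{lem}\label{lem:volume}
Let $h\in\DD$ and let $A\subset\rr^d$ be bounded.
\begin{enumerate}[(a)]
\item If $P_0^h(A)<\infty$, there is $C_A$ such that $|A(r)|\le C_A/L(r)$ for $0<r\le1$.
\item If $\ell=\limsup_{t\to0}h(t)/t^d$ is finite, then $P_0^h(A)\asymp\ell\,|\overline A|$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a maximal family of disjoint balls of radius $t<\delta$ centered in $A$. The concentric balls of radius $3t$ cover $A(t)$, so
\[
h(t)t^{-d}|A(t)|\lesssim P_\delta^h(A).
\]
This gives the lower bound in (b). In case (a) it shows that $h(t)t^{-d}|A(t)|$ is bounded on $(0,1]$, which suffices because $A(r)\subset A(t)$ for $r\le t$. The upper bound in (b) holds because every $\delta$-packing of $A$ lies in $A(\delta)$, and $|A(\delta)|\to|\overline A|$ as $\delta\to0$.
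\end{proof}

\begin{lem}\label{lem:thin}
Suppose that $L$ is unbounded, $\Sigma(g,S)<\infty$ and $P_0^h(A)<\infty$. Given $\varepsilon>0$, there is $\delta\in(0,1)$ such that every $\delta$-packing $\{B_{r_i}(x_i)\}$ of $A$, or of $2A$, satisfies $\sum_{r_i\in S}g(r_i)<\varepsilon$.
\end{lem}
\begin{proof}
Let $\sigma_k$ be the $k$-th term of $\Sigma(g,S)$. Any finitely many balls of the packing with radii in $I_k$ lie in $A(r)$, or in $2(A(r))$, where $r\in I_k$ is the largest of their radii. By Lemma \ref{lem:volume}(a), $\sum_{r_i\in I_k}r_i^d\lesssim C_A2^{-k}$. Therefore
\[
\sum_{r_i\in S\cap I_k}g(r_i)\le\sigma_k2^{k+1}\sum_{r_i\in I_k}r_i^d\lesssim C_A\sigma_k .
\]
Only indices with $2^{k+1}>L(\delta)$ occur, and $L(\delta)\to\infty$ as $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:borel}}
As in \cite{GS}, the set $E$ is a null dense $G_\delta$ subset of a Cantor set. Here the Cantor set is adapted to $H$ instead of $h$.

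\begin{proof}[Proof of Theorem \ref{thm:borel}]
\textbf{First step. The set $E$.}
For $j\ge0$ let $b_j$ be the largest integer with $2^{-db_j}\ge H(2^{-j})/H(1)$. Then $b_0=0$, $b_j\to\infty$, and $b_{j+1}-b_j\in\{0,1\}$ by \eqref{eq:LH}. We select closed dyadic cubes, starting from $[0,1]^d$. In each selected cube of generation $j$ we select all $2^d$ children if $b_{j+1}>b_j$, and one child otherwise. Let $K$ be the limit set, and let $\mu$ be the projection to $K$ of the uniform measure on the branches of this tree.

A point lies in at most $2^d$ cubes of each generation, so $\mu$ has no atoms. If $x\in K$ and $r\le1$, then $B_r(x)$ contains a selected cube of side $2^{-j}\gtrsim r$, whence
\[
\mu(B_r(x))\ge2^{-db_j}\gtrsim H(r)/H(1)\ge h(r)/H(1).
\]
A countable dense subset of $K$ is $\mu$-null, so it lies in a $\mu$-null $G_\delta$ set $E\subset K$. By Lemma \ref{lem:density}, $\pac^h(E)=0$.

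Let $U$ be an open set meeting $K$. It contains a selected cube, of generation $j_0$ say. If $2^{-j-1}<r\le2^{-j}$ and $j\ge j_0$, this cube contains $2^{d(b_j-b_{j_0})}$ selected cubes of generation $j$. At least a fraction $3^{-d}$ of them are at mutual distances $\ge2r$. So $K\cap U$ has a packing by at least $c_U/H(r)$ balls of radius $r$, with $c_U>0$ independent of $r$. Hence $P_0^g(K\cap U)=\infty$ whenever \eqref{eq:Hg} holds, and Lemma \ref{lem:baire} gives the first assertion.

\textbf{Second step. Part (a).}
Suppose that $\limsup h(t)/t^d>0$. Then $\limsup h/H>0$. Indeed, this is clear if $L$ is bounded, and otherwise $h=H$ at arbitrarily small points. So $g\prec h$ implies \eqref{eq:Hg}. If instead $h(t)/t^d\to0$, put $g(t)=(t^dh(t))^{1/2}$. Then $g\prec h$, and $\pac^g$ vanishes identically by Lemma \ref{lem:volume}(b).

\textbf{Third step. Part (b).}
The first claim is clear. For the second, choose $s_k\downarrow0$ with $h(s_k)\le4^{-k}H(s_k)$. Let $\psi$ be continuous and nondecreasing, with $\psi=0$ on $(0,1/2]$ and $\psi=1$ on $[1,\infty)$, and set
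\[
g(t)=h(t)+\sum_{k\ge1}2^kh(s_k)\psi(t/s_k).
\]
The series converges uniformly, so $g\in\DD$. Also $g(s_k)\ge2^kh(s_k)$. If $P_0^h(A)<\infty$, Lemma \ref{lem:volume}(a) shows that a packing of $A$ has $\lesssim C_A/H(s_k)$ balls of radius greater than $s_k/2$. Hence
\[
P_\delta^g(A)\le P_\delta^h(A)+C\,C_A\sum_{k:\,s_k<2\delta}2^{-k},
\]
with $C=C(d)$. Since $g\ge h$, it follows that $P_0^g=P_0^h$ on all sets, and so $\pac^g=\pac^h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}
We begin with the case in which the series converges. The main argument in the next lemma adapts that of \cite{FHW,WW}, with Lemma \ref{lem:thin} in place of the doubling condition.

\begin{lem}\label{lem:regular}
If condition \emph{(e)} fails, then \eqref{eq:regular} holds, and $h$ is minimal for no closed set.
\end{lem}
\begin{proof}
If $L$ is bounded, both inequalities in \eqref{eq:regular} follow from Lemma \ref{lem:volume}(b). Suppose that $L$ is unbounded, and fix $M$ such that $\Sigma(h,S)<\infty$, where $S=\{t:h(t)>Mh(t/2)\}$. Scaling a packing of $2A$ by $1/2$ gives a packing of $A$. So Lemma \ref{lem:thin} yields $P_0^h(2A)\le MP_0^h(A)$ for all $A$, and the first inequality follows.

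Now let $K$ be compact with $P_0^h(K)<\infty$, and let $F\subset K$ be closed and nonempty. We claim that
\begin{equation}\label{eq:outer}
\omega:=\inf_{\eta>0}P_0^h(K\cap F(\eta))\le MP_0^h(F).
\end{equation}
Given $\varepsilon>0$, choose $\eta$ and $\delta$ so that Lemma \ref{lem:thin} applies to $K$ and
\[
P_\delta^h(K\cap F(\eta))<\omega+\varepsilon,\qquad P_\delta^h(F)<P_0^h(F)+\varepsilon.
\]
Take a finite $\delta$-packing $\{B_{r_i}(x_i)\}$ of $K\cap F(\eta)$ with $\sum h(r_i)>\omega-\varepsilon$.

Consider first the indices with $\dist(x_i,F)>r_i/2$. The corresponding balls $B_{r_i/2}(x_i)$ are at positive distance from $F$. For small $\eta'$ we may thus add to them any sufficiently fine packing of $K\cap F(\eta')$, and still have a $\delta$-packing of $K\cap F(\eta)$. Hence the sum of $h(r_i/2)$ over these indices is less than $\varepsilon$. For every other index, $B_{r_i}(x_i)$ contains a ball of radius $r_i/2$ centered in $F$, so the sum of $h(r_i/2)$ over those indices is at most $P_0^h(F)+\varepsilon$. Altogether,
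\[
\omega-\varepsilon<\sum_{r_i\in S}h(r_i)+M\sum_ih(r_i/2)\le\varepsilon+M\bigl(P_0^h(F)+2\varepsilon\bigr),
\]
which proves \eqref{eq:outer}.

Let $K=\bigcup_jF_j$ with $F_j$ closed and nonempty. By \eqref{eq:outer}, each $F_j$ has a neighborhood in $K$ of premeasure at most $MP_0^h(F_j)+2^{-j}\varepsilon$. Finitely many of these neighborhoods cover $K$, so $P_0^h(K)\le M\sum_jP_0^h(F_j)+\varepsilon$. This gives the second inequality in \eqref{eq:regular}.

Finally, let $E$ be closed with $\pac^h(E)=0$. It is an increasing union of compact sets $K_j$ of finite premeasure, and $P_0^h(K_j)=0$ by \eqref{eq:regular}. We finish with a variant of \cite[Theorem 4(a)]{GS}. Choose $\delta_j>0$ with $h(\delta_j)\le2^{-j}$ and $P^h_{2\delta_j}(K_j)\le2^{-j}$, and put
\[
g(t)=\sum_{j\ge1}h(\min(t,\delta_j)).
\]
Then $g\in\DD$ and $g\prec h$. Shrinking the radii of a packing, we see that $P_0^g(K_l)\le JP_0^h(K_l)+\sum_{j>J}2^{-j}=2^{-J}$ for all $J\ge l$. Hence $\pac^g(E)=0$.
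\end{proof}

We turn to the construction, which will also be used for Theorem \ref{thm:compare}. Given an integer $p\ge2$, call a pair $(r,\gamma)$ with $0<r\le1$ \emph{$p$-admissible} if
\begin{gather}
p^{3d}h(2r/3)\le\gamma\le H(r),\label{eq:A1}\\
h(s)^{1/d}\le\gamma^{1/d}+40L(r)^{1/d}(s-r)\quad\text{for }r\le s\le1.\label{eq:A2}
\end{gather}

\begin{prop}\label{prop:main}
Suppose that for each integer $p\ge2$ there is a family $\mathcal A_p$ of $p$-admissible pairs such that
\begin{equation}\label{eq:div}
\sum_{k\in\zz}\sup\{\gamma/H(r):(r,\gamma)\in\mathcal A_p,\ r\in I_k\}=\infty.
\end{equation}
Then there are integers $p_n\to\infty$, pairs $(r_n,\gamma_n)\in\mathcal A_{p_n}$ with $r_n\to0$, and a nonempty compact set $K\subset\rr^d$ with the following properties.
\begin{enumerate}[(i)]
\item $\pac^h(K)=0$ and $P_0^h(K)<\infty$.
\item For each open $U$ meeting $K$ there is $c_U>0$ such that, for all $g\in\DD$,
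\[
P_0^g(K\cap U)\ge c_U\liminf_{n\to\infty}g(r_n)/\gamma_n.
\]
\item If $\gamma_n=h(r_n)$ for all $n$, then $\pac^h(4K)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
At scale $r_n$ the set will consist of copies of a pattern with three pieces: a heavy cube $X$, a light cube $Y$, and a much lighter cube $Z$, with $Y$ halfway between the other two. A ball of radius $r_n$ centered in $Z$ contains $Y$ and misses $X$. Such balls make the premeasure positive, because almost every point lies in infinitely many cubes $Y$. They do not contribute to the measure, because almost no point lies in infinitely many cubes $Z$.

\textbf{First step. Choice of scales.}
Fix $p$. For each nonzero term of \eqref{eq:div}, choose a pair that attains at least half of it. Keep only the indices $k$ in a residue class modulo $4d+1$ along which the series diverges. This gives a sequence in $\mathcal A_p$ along which $\sum\gamma/H(r)=\infty$ and $L(r)$ grows by a factor of at least $16^d$ at each step. As $\gamma/H(r)\le1$, there are finite pieces of this sequence, starting arbitrarily far out, on which $\sum\gamma/H(r)$ lies in $[p^d,p^d+1]$.

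We concatenate such pieces for $p=2^i$, $i\ge i_0$, where $2^{i_0}\ge24\sqrt d$. We obtain integers $p_n\to\infty$ and pairs $(r_n,\gamma_n)\in\mathcal A_{p_n}$ such that, with $\theta_n=\gamma_n/H(r_n)$,
\begin{gather}
24\sqrt d\le p_n\le p_{n+1}\le2p_n,\qquad L(r_{n+1})\ge16^dL(r_n),\label{eq:seq}\\
\sum_n\theta_np_n^{-d}=\infty,\qquad\sum_n\theta_np_n^{-2d}<\infty.\label{eq:sums}
\end{gather}
In particular $r_n\downarrow0$. By \eqref{eq:LH}, $L(r_{n+1})>L(2r_n/3)$. So the maximum defining $L(r_{n+1})$ is attained at some $t\in[r_{n+1},2r_n/3)$, and
\begin{equation}\label{eq:drop}
H(r_{n+1})=h(t)(r_{n+1}/t)^d\le h(2r_n/3).
\end{equation}

\textbf{Second step. Construction of $K$.}
Put
\[
N_n=\lceil p_n^2\theta_n^{-1/d}\rceil,\qquad a_n=r_n/N_n,\qquad b_n=p_na_n.
\]
Note that $\sqrt d\,a_n\le\sqrt d\,b_n\le r_n/24$. The \emph{cells} of level $n$ will be cubes of the form $z+[-2r_n,2r_n]^d$. In such a cell we place the three disjoint cubes
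\begin{align*}
X&=z+[r_n,2r_n]\times[0,r_n]^{d-1},\\
Y&=z+[r_n/2,r_n/2+b_n]\times[0,b_n]^{d-1},\\
Z&=z+[-a_n,0]\times[0,a_n]^{d-1}.
\end{align*}
They are made up of $N_n^d$, $p_n^d$ and $1$ cubes of side $a_n$, respectively, which we call the \emph{tiles} of level $n$. Each cell of level $n$ will have the same mass $w_n$, where
\begin{equation}\label{eq:w}
p_n^dH(r_n)\le w_n\le2^dp_n^dH(r_n),
\end{equation}
and each of its tiles receives the mass $m_n=w_n/(N_n^d+p_n^d+1)$.

We start with a single cell of level $1$ and $w_1=p_1^dH(r_1)$. Suppose that level $n$ has been built and \eqref{eq:w} holds. Since $w_n/3\le N_n^dm_n\le w_n$ and $p_n^{2d}\le\theta_nN_n^d\le2^dp_n^{2d}$, we have
\begin{equation}\label{eq:m}
\frac{\gamma_n}{3\cdot2^d}\le p_n^dm_n\le2^d\gamma_n,\qquad
\frac13p_n^dL(r_n)\le\frac{m_n}{a_n^d}\le2^dp_n^dL(r_n).
\end{equation}
As $p_n^d\ge3\cdot4^d$, it follows from \eqref{eq:A1}, \eqref{eq:seq} and \eqref{eq:drop} that
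\begin{equation}\label{eq:enough}
m_n\ge\frac{p_n^{2d}h(2r_n/3)}{3\cdot2^d}\ge p_{n+1}^dh(2r_n/3)\ge p_{n+1}^dH(r_{n+1}).
\end{equation}
Let $q_{n+1}$ be the largest integer with $q_{n+1}^dp_{n+1}^dH(r_{n+1})\le m_n$. By \eqref{eq:enough} it is at least $1$, so $w_{n+1}=m_n/q_{n+1}^d$ satisfies \eqref{eq:w}. By \eqref{eq:m} and \eqref{eq:seq},
\[
(q_{n+1}r_{n+1})^d\le\frac{m_n}{p_{n+1}^dL(r_{n+1})}\le8^{-d}a_n^d.
\]
Hence each tile of level $n$ contains in its interior a concentric cube of side $4q_{n+1}r_{n+1}$, which we call its \emph{block}. We divide each block into $q_{n+1}^d$ cells of level $n+1$. This completes the induction.

Let $K$ be the set of points that lie in a tile of every level. It is compact, and it misses the boundaries of all tiles and cells. Let $\mu$ be the finite Borel measure on $K$ that gives mass $m_n$ to each tile of level $n$. In a cell of level $n$,
\begin{equation}\label{eq:masses}
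\mu(Z)\le\mu(Y)\asymp\gamma_n,\qquad
\frac{\mu(Y)}{w_n}\asymp\theta_np_n^{-d},\qquad
\frac{\mu(Z)}{w_n}\asymp\theta_np_n^{-2d}.
\end{equation}

\textbf{Third step. The measure of balls.}
We use the following observation. Let $W$ be a cube divided into $q^d$ cubes of side $a$, each having measure $m$ and null boundary. If $y\in W$ and $\rho>\sqrt d\,a$, then
\begin{equation}\label{eq:grid}
\mu(B_\rho(y))\gtrsim m\min(q,\rho/a)^d.
\end{equation}
Indeed, $y$ lies in a cube formed by $j^d$ of the small cubes, where $j=\min(q,\lceil\rho/(\sqrt d\,a)\rceil-1)$, and this cube has diameter less than $\rho$.

Let $x\in K$, $n\ge2$ and $2r_n/3\le s<2r_{n-1}/3$. Let $X,Y,Z$ be the cubes in the cell of level $n$ that contains $x$, and let $z$ be the center of this cell. We claim that
\begin{equation}\label{eq:balls}
\mu(B_s(x))\gtrsim
\begin{cases}
p_n^dh(s)&\text{if }x\in X\cup Y,\\
h(s)&\text{if }x\in Z.
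\end{cases}
\end{equation}
Write $r=r_n$ and $a=a_n$, and let $v=z+(r,0,\dots,0)$, which is a vertex of $X$.

\emph{Case 1: $s>4\sqrt d\,r$.} Apply \eqref{eq:grid} to the block formed by cells of level $n$ that contains $x$. Using \eqref{eq:w} and \eqref{eq:enough}, we get
\[
\mu(B_s(x))\gtrsim\min\bigl(m_{n-1},w_n(s/r)^d\bigr)\ge p_n^d\min\bigl(h(2r_{n-1}/3),L(r)s^d\bigr)\ge p_n^dh(s).
\]

\emph{Case 2: $s\le4\sqrt d\,r$ and $x\in X\cup Y$.} If $x\in Y$, then $|x-v|\le r/2+r/24$. So, whether $x\in X$ or $x\in Y$, the ball $B_s(x)$ contains a ball of radius $r/12$ centered in $X$. By \eqref{eq:grid}, \eqref{eq:w} and \eqref{eq:LH},
\[
\mu(B_s(x))\gtrsim m_nN_n^d\gtrsim p_n^dH(r)\gtrsim p_n^dh(s).
\]

\emph{Case 3: $s\le4\sqrt d\,r$ and $x\in Z$.} Every point of $Y$ is within $r/2+r/12$ of $x$. Thus $Y\subset B_s(x)$, and $\mu(B_s(x))\gtrsim\gamma_n$. If $s\le r+4\sqrt d\,a$ this is enough, because \eqref{eq:A2} and the monotonicity of $h$ give
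\[
h(s)\lesssim\gamma_n+L(r)a^d=\gamma_n+H(r)/N_n^d\le2\gamma_n.
\]
Suppose that $s>r+4\sqrt d\,a$. Since $|x-v|\le r+\sqrt d\,a$, we have $B_{(s-r)/2}(v)\subset B_s(x)$. Also $(s-r)/a\lesssim N_n$. So \eqref{eq:grid}, applied to $X$, and \eqref{eq:m} give
\[
\mu(B_s(x))\gtrsim m_n\bigl((s-r)/a\bigr)^d\gtrsim L(r)(s-r)^d.
\]
Adding the two lower bounds and using \eqref{eq:A2}, we obtain $\mu(B_s(x))\gtrsim h(s)$. This proves \eqref{eq:balls}.

\textbf{Fourth step. Proof of (i).}
By \eqref{eq:balls}, $P_0^h(K)\lesssim\mu(K)<\infty$. Let $G$ be the Borel set of points of $K$ that lie in cubes $Z$ of infinitely many levels. By \eqref{eq:sums}, \eqref{eq:masses} and the Borel--Cantelli lemma, $\mu(G)=0$. Hence $\pac^h(G)=0$ by \eqref{eq:balls} and Lemma \ref{lem:density}. If $x\in K\setminus G$, then $\mu(B_s(x))/h(s)\to\infty$ as $s\to0$, because $p_n\to\infty$. So Lemma \ref{lem:density} also gives $\pac^h(K\setminus G)=0$.

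\textbf{Fifth step. Proof of (ii) and (iii).}
For a cell $Q$, denote by $n(Q)$ its level and by $X_Q,Y_Q,Z_Q$ its three cubes. By \eqref{eq:sums} and \eqref{eq:masses}, the product $\prod_{n>l}(1-p_n^dm_n/w_n)$ vanishes for every $l$. This means that
\begin{equation}\label{eq:ae}
\text{$\mu$-almost every point lies in some $Y_Q$ with $n(Q)>l$.}
\end{equation}

An open set $U$ meeting $K$ contains a tile $T$. Let $l$ be larger than the level of $T$. Let $\mathcal C$ be the family of cells $Q\subset T$ with $n(Q)>l$ that lie in a cube $X$ of level $j$ whenever $l<j<n(Q)$. For $Q\in\mathcal C$ choose $x_Q\in K\cap Z_Q$. The ball $B_{r_{n(Q)}}(x_Q)$ lies in the interior of $Q$ and misses $X_Q$. If two distinct cells of $\mathcal C$ overlap, then one lies in the cube $X$ of the other. Therefore these balls form a packing of $K\cap U$. By \eqref{eq:ae}, the sets $Y_Q\cup Z_Q$ with $Q\in\mathcal C$ cover almost all of $T$. So \eqref{eq:masses} gives $\sum_{Q\in\mathcal C}\gamma_{n(Q)}\gtrsim\mu(T)$. Letting $l\to\infty$, we obtain (ii).

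For (iii), let $F\subset K$ be closed and fix $l$. Let $\mathcal C'$ be the family of cells $Q$ with $n(Q)>l$ and $Y_Q\cap F\ne\emptyset$ that lie in no cube $Y$ of level $j$ with $l<j<n(Q)$. For $Q\in\mathcal C'$ choose $y_Q\in F\cap Y_Q$. The ball $B_{r_{n(Q)}/4}(y_Q)$ lies in the interior of $Q$ and misses $X_Q\cup Z_Q$. As before, these balls are disjoint. Dilating them by $4$ gives a packing of $4F$. By \eqref{eq:ae} and \eqref{eq:masses}, its sum is
\[
\sum_{Q\in\mathcal C'}h(r_{n(Q)})\gtrsim\sum_{Q\in\mathcal C'}\mu(Y_Q)\ge\mu(F).
\]
Thus $P_0^h(4F)\gtrsim\mu(F)$ for all closed $F\subset K$, and so $\pac^h(4K)\gtrsim\mu(K)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Clearly (b) implies (a). By Lemma \ref{lem:regular}, if (e) fails then \eqref{eq:regular} holds and (a), (c) and (d) all fail. It remains to deduce (b), (c) and (d) from (e).

Let $\mathcal A_p$ be the family of all $p$-admissible pairs of the form $(r,h(r))$. We check \eqref{eq:div}. Put $M=p^{3d}$, and let $t\in(0,1]$ satisfy $h(t)>M^2h(t/2)$. Let $u=t$ if $h(t)\ge Mh(t/\sqrt2)$, and $u=t/\sqrt2$ otherwise. In both cases
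\[
h(u)\ge Mh(u/\sqrt2),\qquad h(u)\ge h(t)/M.
\]
To obtain \eqref{eq:A2} we move $u$ slightly, as in the rising sun lemma. Let $\lambda=L(u)^{1/d}$, and let $r$ maximize $h(s)^{1/d}-20\lambda s$ over $s\in[u,1]$. Since $h(r)^{1/d}\le\lambda r$, comparison with $s=u$ gives $-20\lambda u\le-19\lambda r$. Hence $u\le r\le20u/19$. As $40/57<1/\sqrt2$, we get
\[
Mh(2r/3)\le Mh(u/\sqrt2)\le h(u)\le h(r),
\]
which gives \eqref{eq:A1} with $\gamma=h(r)$. Inequality \eqref{eq:A2} follows from the maximality of $r$, because $\lambda\le2L(r)^{1/d}$ by \eqref{eq:LH}. So $(r,h(r))\in\mathcal A_p$.

Moreover $t/2\le r\le2t$. By \eqref{eq:LH},
\[
\frac{h(r)}{H(r)}\ge\frac1{2^dM}\,\frac{h(t)}{H(t)},
\]
and if $t\in I_k$ then $r\in I_{k'}$ with $|k'-k|\le d$. Thus (e), with $M^2$ in place of $M$, implies \eqref{eq:div}.

Let $K$ be the set given by Proposition \ref{prop:main}. Properties (i) and (ii), with $g=h$, give (c). If $g\prec h$, then (ii) shows that $P_0^g(K\cap U)=\infty$ for every open $U$ meeting $K$, so Lemma \ref{lem:baire} gives (b). By (i) and (iii), either $A=K$ or $A=2K$ satisfies (d).
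\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Suppose that the series in \eqref{eq:compare} converges for some $M$. If $L$ is unbounded, Lemma \ref{lem:thin} gives $P_0^g\le MP_0^h$. If $L$ is bounded, then $g/H$ is bounded, and hence so is $g(t)/t^d$ near $0$. Since $\limsup h(t)/t^d>0$, Lemma \ref{lem:volume}(b) gives $P_0^g\le CP_0^h$. In both cases $\pac^g$ is at most a multiple of $\pac^h$.

Now assume \eqref{eq:compare}. If $g/H$ is unbounded, we use Theorem \ref{thm:borel}. Otherwise, multiplying $g$ by a constant, we may assume that $g\le H$ on $(0,1]$. Let $c$ be such that $h(2t)\le ch(t)$ for all $t$, and put
\[
\mathcal A_p=\bigl\{(r,g(r)/p):0<r\le1,\ g(r)>cp^{3d+1}h(r)\bigr\}.
\]
Each $(r,\gamma)\in\mathcal A_p$ satisfies $p^{3d}h(2r)\le\gamma\le H(r)$. This gives \eqref{eq:A1}, and also \eqref{eq:A2} for $s\le2r$. For $s\ge2r$ we have $h(s)^{1/d}\le L(r)^{1/d}s\le2L(r)^{1/d}(s-r)$. So the pairs are $p$-admissible, and \eqref{eq:div} follows from \eqref{eq:compare}. Proposition \ref{prop:main} provides a compact $\pac^h$-null set $K$. Since $g(r_n)/\gamma_n=p_n\to\infty$, property (ii) and Lemma \ref{lem:baire} show that $\pac^g|_K$ is non-$\sigma$-finite.
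\end{proof}

\section{Remarks and a question}\label{sec:remarks}

We close with some comments on the hypotheses and one problem.

\begin{rem}
The hypotheses of Theorem \ref{thm:GS} allow $\liminf h/H=0$. Let $t_n=2^{-2^n}$, and define
\[
h(t)=t_n^{d/2}\max(t/t_n,1/n)^{2d}\quad\text{for }t\in[t_n/n^4,t_n],
\]
and $h(t)=\max(t^{d/2},t^d)$ elsewhere. Then $h\in\DD$ is doubling and $h(t)\ge t^d$, but $H(t_n/n)\ge n^dh(t_n/n)$. By Theorem \ref{thm:borel}(b), the statement of \cite[Theorem 2]{GS} concerning all $g$ with $\liminf h/g=0$ fails for this $h$. The step of its proof that is not available is the inequality $2a_{n+1}<a_n$, where $h(a_n)=2^{-dn}$.
\end{rem}

\begin{rem}
That stronger statement never holds with a closed set $E$. By Theorem \ref{thm:borel}(b) it forces $h$ to be comparable to $H$. Then $h$ is doubling near $0$, so by Theorem \ref{thm:closed} it is minimal for no closed set.
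\end{rem}

\begin{rem}
Condition (e) says more than that $h$ is not doubling, and the series is really needed. Let $\theta_n\in(0,1/2)$, and let $t_n\downarrow0$ fast enough. Starting from $t^{d/2}$, make the following change below each $t_n$. On $[\theta_nt_n,t_n]$ put $h(t)=t_n^{d/2}(t/t_n)^{d+1}$. On $[\theta_nt_n/2,\theta_nt_n]$ let $h$ be linear, with $h(\theta_nt_n/2)=h(\theta_nt_n)/n$. Further down, keep $h$ constant until it meets $t^{d/2}$.

For $M\ge2^{d+1}$, the inequality $h(t)>Mh(t/2)$ can hold only on the intervals $(\theta_nt_n/2,2\theta_nt_n)$, where $L\asymp t_n^{-d/2}$ and $h/H\lesssim\theta_n$. It does hold at $t=\theta_nt_n$ when $n>M$, and there $h/H=\theta_n$. So $h$ is never doubling, and it is minimal for a closed set if and only if $\sum_n\theta_n=\infty$.
\end{rem}

Theorems \ref{thm:borel} and \ref{thm:closed} apply to all dimension functions, but our proof of Theorem \ref{thm:compare} uses doubling to verify admissibility. We do not know the answer to the following.

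\medskip
\noindent{\bf Open question.} For arbitrary $h\in\DD$, which $g\in\DD$ have the property that every $\pac^h$-null subset of $\rr^d$ is $\pac^g$-null?

\end{document}
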